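# A universal calibration of Bayes factors and most powerful Bayesian tests of composite hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uniformly most powerful Bayesian tests suggest that a one-sided $p$-value with normal deviate $z>0$ corresponds to a Bayes factor of $\exp(z^2/2)$. This article shows that the correspondence is an inequality that does not depend on the prior, the sample size or the dimension of the model. For independent observations, none of which can change a log-likelihood ratio by more than $\varepsilon$, every Bayes factor is at most $\exp(z^2/2+\varepsilon)$, where $z$ is the deviate of its own $p$-value. With $2\varepsilon$ in place of $\varepsilon$, the same bound holds for conditional Bayes factors against the composite null hypothesis of exchangeability. This result is a form of Talagrand's convolution inequality for random permutations that becomes exact as $\varepsilon\to0$. It yields the power envelope over all priors in models with an infinite-dimensional nuisance parameter, and a necessary and sufficient condition for an asymptotically uniformly most powerful Bayesian test to exist in these models.

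## 1. Introduction

Johnson (2013a) defined a uniformly most powerful Bayesian test (UMPBT) by choosing the prior under the alternative hypothesis to maximize, at every parameter value, the probability that the Bayes factor exceeds a threshold $\gamma$. For a normal mean, this test coincides with the classical one-sided test of size $\alpha$ when
$$\gamma=\exp(z_\alpha^2/2),\qquad z_\alpha=\Phi^{-1}(1-\alpha). \tag{1}$$
A $p$-value of 0.05 then corresponds to odds of only 3.87 to 1. Calculations of this kind led to proposals to lower the conventional significance level to 0.005 [Johnson (2013b), Benjamin et al. (2018)].

Two questions were left unanswered. The first is whether (1) has any validity for general models and priors. The second, with which Johnson (2013a) closes, is whether UMPBTs can be defined beyond point null hypotheses and problems that reduce to them. The questions are linked: Bayesian tests with a common threshold have different sizes, so the largest attainable size must be known before the largest attainable power can be found. Two examples show the difficulty.

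In the first, the alternative hypothesis is the null distribution conditioned on an event of probability 0.05. When this event occurs, the $p$-value is 0.05 and the Bayes factor is 20. Without some condition, therefore, nothing improves on Markov's inequality, which bounds the size of a Bayesian test by $1/\gamma$.

In the second, a trial compares the response distributions in several treatment arms. The null hypothesis says that these distributions are equal but does not specify them, and the alternative is a hierarchical or nonparametric prior on their differences. The Bayes factor is an integral of high or infinite dimension. Its logarithm need not be approximately normal, and the posterior distribution need not be approximately normal either.

The main result of this article, Theorem 2, shows that (1) nonetheless governs problems of the second kind. Suppose that interchanging two responses changes each log-likelihood by at most $\varepsilon$. Let $\mathrm{BF}$ be the Bayes factor conditional on the pooled sample, and let $p$ be the permutation $p$-value with $\mathrm{BF}$ as the test statistic. Then for every prior and every data set with $p\le1/2$,
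$$\mathrm{BF}\le \exp\bigl(z_p^2/2+2\varepsilon\bigr). \tag{2}$$
The condition concerns only two observations at a time. It places no limit on the information in the whole sample or on the number of parameters. In the large sample applications below it is dropped, and all priors are allowed. Table 1 compares the result with two familiar calibrations.

**Table 1.** *Bayes factors assigned to a $p$-value*

| $p$ | 0.05 | 0.01 | 0.005 | 0.001 |
|---|---|---|---|---|
| Markov's inequality, $1/p$ | 20 | 100 | 200 | 1000 |
| Bound (2) as $\varepsilon\to0$ (attained) | 3.87 | 15.0 | 27.6 | 118 |
| Sellke, Bayarri and Berger (2001), $1/(-ep\log p)$ | 2.46 | 7.99 | 13.9 | 53.3 |

For a single normal mean, the bound $\exp(z^2/2)$ goes back to Edwards, Lindman and Savage (1963). Royall (2000) obtained the corresponding bound on the probability of misleading evidence for simple alternatives in smooth parametric models. Blier-Wong and Wang (2024) improve Markov's threshold by assuming a shape for the null distribution of the statistic. Goddard and Johnson (2016) extended UMPBTs by restricting the class of priors. Nikooienejad and Johnson (2021) gave existence conditions in terms of a scalar sufficient statistic, and observed numerically that the thresholds for $\chi^2$ tests vary little with the degrees of freedom.

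The closest results are in probability theory. Gozlan, Madiman, Roberto and Samson (2017), who also credit van Handel, derived a sharp tail bound for log-convex functions of a Gaussian vector from Ehrhard's inequality. Their theorem gives (2), with $\varepsilon=0$, for any prior on a normal mean vector with known covariance. For fair coins, the assertion that the size is $O(1/(\gamma\sqrt{\log\gamma}))$ for fixed $\varepsilon$ is the convolution conjecture of Talagrand (1989). After work by Eldan and Lee (2018), Lehec (2016) and Chen (2025), it was proved by Lu, Guo and Fang (2026). Shaposhnikov (2026) gave a martingale proof with an explicit constant, and Marsh (2026) treated finite product spaces. These bounds for discrete data do not determine the calibration. At $\gamma=3.87$, for instance, Shaposhnikov's bound tends to 0.22 rather than 0.05 as $\varepsilon\to0$. All of these inequalities concern a fully specified product distribution.

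The following notation is used throughout. The null distribution is $P$, the distribution under $\theta$ is $Q_\theta$, and $\ell_\theta=dQ_\theta/dP$ is jointly measurable in $\theta$ and the data. For a prior $\pi$,
$$\mathrm{BF}=\int\ell_\theta\,\pi(d\theta),\qquad Q=\int Q_\theta\,\pi(d\theta).$$
The size that (1) associates with a threshold is
$$\alpha_*(\gamma)=1-\Phi\bigl(\sqrt{2\log\gamma}\bigr)\quad(\gamma>1),\qquad \alpha_*(\gamma)=1\quad(\gamma\le1).$$
Finally, $\phi$ is the standard normal density and $I=\phi\circ\Phi^{-1}$, with $I(0)=I(1)=0$. The function $I$ is concave and satisfies $I\le\phi(0)$, $I'=-\Phi^{-1}$ and $I''=-1/I$.

Section 2 proves a general comparison between size and power and applies it to point null hypotheses. Section 3 treats composite null hypotheses and the existence of UMPBTs. Binomial tests and contingency tables are examined in Section 4, and Section 5 discusses the scope of the results.

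## 2. Point null hypotheses

Let $X_1,\dots,X_n$ be independent under $P$, with arbitrary distributions on arbitrary measurable spaces. Under $Q_\theta$ they are again independent, and $X_i$ has density $f_{\theta,i}$ relative to its null distribution.

**Theorem 1.** *Suppose that*
$$f_{\theta,i}(\xi)\le e^{\varepsilon}f_{\theta,i}(\xi')\qquad\text{for all }i,\xi,\xi' \tag{3}$$
*and all $\theta$. For any prior and any $\gamma>0$, let $\alpha=P(\mathrm{BF}>\gamma)$ and $\beta=Q(\mathrm{BF}>\gamma)$. Then*
$$\gamma I(\alpha)\le e^\varepsilon I(\beta)\qquad\text{and}\qquad \alpha\le\alpha_*(\gamma e^{-\varepsilon}). \tag{4}$$

When $0<\alpha<1$, the first inequality says that $\log\gamma\le (z_\alpha^2-z_\beta^2)/2+\varepsilon$. For small $\varepsilon$, a Bayesian test can therefore approach (1) only if its average power is close to $1/2$.

The proof rests on a lemma that does not assume independence. Let $\Omega$ be finite, with $P$ and every $\ell_\theta$ strictly positive. Fix a sequence of successively finer partitions that begins with $\{\Omega\}$ and ends with singletons. Their members, called *cells*, form a tree. Two distinct cells with the same parent are *siblings*. For an event $A$ and a cell $x$, put
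$$p(x)=P(A\mid x),\qquad q_\theta(x)=Q_\theta(A\mid x),\qquad L_\theta(x)=Q_\theta(x)/P(x).$$

**Lemma 1.** *Let $\gamma>0$, $K\ge1$ and $c_\theta(x,y)\ge0$. Suppose that every ordered pair of siblings $(x,y)$ satisfies $L_\theta(x)\le KL_\theta(y)$ for all $\theta$, and*
$$\gamma[p(x)-p(y)]\le\int L_\theta(x)\bigl[\,|q_\theta(x)-q_\theta(y)|+c_\theta(x,y)\bigr]\pi(d\theta). \tag{5}$$
*Then*
$$\gamma I(P(A))\le K\int\bigl[I(Q_\theta(A))+D_\theta\bigr]\pi(d\theta), \tag{6}$$
*where, summing over all ordered pairs of siblings,*
$$D_\theta^2=\sum_{(x,y)}P(x\mid\text{parent of }x)\,Q_\theta(y)\,c_\theta(x,y)^2 .$$

The proof discloses the data in continuous time, in the spirit of stochastic localization [Eldan (2013)]. The use of Itô's formula with $I$ follows the martingale proofs of the inequality of Bobkov (1997) by Capitaine, Hsu and Ledoux (1997) and Barthe and Maurey (2000). A discount factor similar to $R_t$ below appears in van Handel (2018).

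**Proof.** Assume that $0<P(A)<1$, since otherwise there is nothing to prove.

*Step 1: continuous disclosure.* The neutral Wright–Fisher diffusion on a finite set is a continuous martingale $\mu_t$ of probability vectors with
$$d\langle\mu(x),\mu(y)\rangle_t=\mu_t(x)\bigl[1_{\{x=y\}}-\mu_t(y)\bigr]dt$$
[Ethier and Kurtz (1986), Chapters 8 and 10]. It reaches a point mass in finite time, because the binary entropy of each coordinate has drift $-1/2$ until that coordinate is absorbed at 0 or 1. It ends at $x$ with probability $\mu_0(x)$. For $x\ne y$, Itô's formula for $\mu_t(x)\mu_t(y)$ gives
$$E\int_0^\infty\mu_t(x)\mu_t(y)\,dt=\mu_0(x)\mu_0(y). \tag{7}$$

Start at the root of the tree. Run this diffusion on the children of the current cell, starting from their conditional probabilities under $P$. When it is absorbed, move to the selected child and repeat. The procedure ends at a point $\omega$ with distribution $P$. Given the history up to time $t$, the distribution of $\omega$ is $\sum_x\mu_t(x)P(\cdot\mid x)$, the sum being over the current children.

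Extend $Q_\theta$ to these paths by giving it density $\ell_\theta(\omega)$, and write $E_\theta$ for its expectation. Suppressing $\theta$ in the notation, define
$$\bar p_t=\sum_x\mu_t(x)p(x),\qquad \bar L_t=\sum_x\mu_t(x)L(x),\qquad \bar q_t=\frac1{\bar L_t}\sum_x\mu_t(x)L(x)q(x).$$
Then $\bar L_t$ is the density process of $Q_\theta$. The processes $\bar p_t$ and $\bar q_t$ are the conditional probabilities of $A$ under $P$ and $Q_\theta$, and so are continuous martingales under the respective measures. Their quadratic variations are $s_t^2\,dt$ and $r_t^2\,dt$, where $s_t,r_t\ge0$ and
$$s_t^2=\sum_{(x,y):\,p(x)>p(y)}\mu_t(x)\mu_t(y)[p(x)-p(y)]^2,$$
$$r_t^2=\bar L_t^{-2}\sum_x\mu_t(x)L(x)^2[q(x)-\bar q_t]^2 .$$

*Step 2: comparison of the two rates.* Let $L_t^-$ be the minimum of $L$ over the current children, and put
$$e_t=\Bigl\{\sum_{x\ne y}\mu_t(x)\mu_t(y)c(x,y)^2\Bigr\}^{1/2}.$$
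Each unordered pair occurs at most once in the sum defining $s_t^2$, so
$$\sum_{p(x)>p(y)}\mu_t(x)\mu_t(y)[q(x)-q(y)]^2\le\sum_x\mu_t(x)[q(x)-\bar q_t]^2\le\Bigl(\frac{\bar L_tr_t}{L_t^-}\Bigr)^2 .$$
In (5), bound $L(x)$ by $KL_t^-$. Then apply Minkowski's inequality over the pairs with $p(x)>p(y)$, weighted by $\mu_t(x)\mu_t(y)$. The result is
$$\gamma s_t\le K\int\bigl[\bar L_tr_t+L_t^-e_t\bigr]\pi(d\theta). \tag{8}$$
Since $L_t^-\le L(y)$ for every current child $y$, equation (7) also gives
$$E\int L_t^-e_t^2\,dt\le D_\theta^2, \tag{9}$$
where the integral extends over the whole procedure.

*Step 3: integration in time.* Take $\delta>0$ so small that $P(A)\in(\delta,1-\delta)$, and let $\tau$ be the first time that $\bar p_t$ leaves this interval. For $t\le\tau$, define
$$\lambda_t=\frac{s_t}{I(\bar p_t)},\qquad R_t=\exp\Bigl(-\frac12\int_0^t\lambda_u^2\,du\Bigr),\qquad a_t=R_t\lambda_t .$$
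These processes do not depend on $\theta$, and $\int_0^\tau a_t^2\,dt=1-R_\tau^2\le1$. For each $\theta$, the density $\ell_\theta$ is bounded above and away from zero, so $\bar q_t$ also stays away from 0 and 1 up to time $\tau$. The stochastic integrals below are therefore square integrable.

Because $I''=-1/I$, the drift of $R_tI(\bar p_t)$ under $P$ is
$$-\frac{R_t}2\Bigl[\lambda_t^2I(\bar p_t)+\frac{s_t^2}{I(\bar p_t)}\Bigr]=-a_ts_t .$$
Consequently,
$$I(P(A))-I(\delta)\le E\int_0^\tau a_ts_t\,dt. \tag{10}$$
Under $Q_\theta$, the drift of $R_tI(\bar q_t)$ is
$$-\frac{R_t}2\Bigl[\lambda_t^2I(\bar q_t)+\frac{r_t^2}{I(\bar q_t)}\Bigr]\le-a_tr_t ,$$
and hence
$$E\int_0^\tau a_t\bar L_tr_t\,dt=E_\theta\int_0^\tau a_tr_t\,dt\le I(Q_\theta(A)). \tag{11}$$
Finally, $L_t^-\le\bar L_t$, the Cauchy–Schwarz inequality and (9) imply that
$$E\int_0^\tau a_tL_t^-e_t\,dt\le\Bigl(E_\theta\int_0^\tau a_t^2\,dt\Bigr)^{1/2}D_\theta\le D_\theta. \tag{12}$$
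Multiply (8) by $a_t$, integrate up to $\tau$ and take expectations. Inequality (6) follows from (10)–(12) on letting $\delta\to0$. $\square$

The next lemma removes the power from such an inequality.

**Lemma 2.** *Let $\alpha=P(\mathrm{BF}>\gamma)$ and $\beta=Q(\mathrm{BF}>\gamma)$. If $\gamma I(\alpha)\le K[I(\beta)+b\phi(0)]$ with $K\ge1$ and $b\ge0$, then*
$$\alpha\le\alpha_*\Bigl(\frac{\gamma}{K(1+b)}\Bigr).$$

**Proof.** Put $g=\gamma/K$. The claim is trivial unless $g>1+b$ and $\alpha>0$. If $\alpha\le1/2$, then $z_\alpha\ge0$ and $g\phi(z_\alpha)\le(1+b)\phi(0)$, which is the claim.

Suppose instead that $\alpha>1/2$. Since $\alpha\le1/\gamma<1$, the number $w=\Phi^{-1}(\alpha)$ is positive and finite. Concavity of $I$ and the inequality $\beta\ge\gamma\alpha\ge g\alpha$ give
$$I(\beta)\le I(\alpha)-w(\beta-\alpha)\le\phi(w)-(g-1)w\Phi(w).$$
It follows that $(g-1)[\phi(w)+w\Phi(w)]\le b\phi(0)$. The expression in brackets increases with $w$ and so is at least $\phi(0)$. This contradicts $g>1+b$. $\square$

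Condition (5) is verified as follows. Let $A=\{\mathrm{BF}>\gamma\}$, and let $\omega\mapsto\omega'$ be a bijection from $x$ to $y$ that carries $P(\cdot\mid x)$ to $P(\cdot\mid y)$. As in the Neyman–Pearson lemma,
$$[\mathrm{BF}(\omega)-\gamma]\,[1_A(\omega)-1_A(\omega')]\ge0 .$$
Taking expectations under $P(\cdot\mid x)$ gives
$$\gamma[p(x)-p(y)]\le\int L_\theta(x)\bigl[q_\theta(x)-Q_\theta(\omega'\in A\mid x)\bigr]\pi(d\theta). \tag{13}$$
Shaposhnikov (2026) used this sign argument, together with conditioning on the mixing parameter, for the edges of the discrete cube.

**Proof of Theorem 1.** First suppose that the sample spaces are finite, and discard points of probability zero. Let the $i$th partition be generated by $X_1,\dots,X_i$. Siblings differ in the value of a single observation, and $\omega\mapsto\omega'$ changes that value. By independence, $Q_\theta(\omega'\in A\mid x)=q_\theta(y)$. Thus (3) and (13) show that Lemma 1 applies with $K=e^\varepsilon$ and $c_\theta=0$. The first inequality in (4) follows from the concavity of $I$.

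In general, $\mathrm{BF}$ is measurable with respect to a product of countably generated $\sigma$-fields. Approximate each factor by an increasing sequence of finite $\sigma$-fields. The conditional expectation of $\mathrm{BF}$ given their product is the Bayes factor for the grouped data, and grouping preserves (3). These Bayes factors converge to $\mathrm{BF}$ almost surely and in $L^1(P)$. The first inequality in (4) therefore holds whenever $P(\mathrm{BF}=\gamma)=0$, and for the remaining $\gamma$ by right continuity. The second inequality follows from Lemma 2 with $b=0$. $\square$

## 3. Extensions to composite null hypotheses

Suppose that $n$ units are divided into one or more strata. The null hypothesis states only that the responses $X_1,\dots,X_n$ are exchangeable within strata. Under the alternative they are independent given $\theta$, with positive densities $f_{\theta,i}$ relative to a common measure. The parameter $\theta$ may include nuisance parameters of any dimension. This formulation covers comparisons of several samples, matched pairs, global tests of a regression effect, and tests of independence or of conditional independence given a discrete variable.

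Let $T$ denote the pooled sample, that is, the unordered responses in each stratum. Let $m_1$ be the marginal density of the data under the alternative, and let $\bar m_1$ be its average over permutations within strata. Any prior on the null hypothesis gives a marginal density $m_0$ that is invariant under these permutations, and
$$\frac{m_1}{m_0}=\frac{m_1}{\bar m_1}\times\frac{\bar m_1}{m_0}. \tag{14}$$

The second factor is the Bayes factor based on $T$ alone. It can be large merely because one prior makes a better guess about the pooled distribution, so no bound like (2) can apply to it. It equals one when both hypotheses make the same prediction about $T$.

The first factor is the Bayes factor conditional on $T$, and it is denoted by $\mathrm{BF}$ from now on. It does not depend on the null prior. It is the statistic of the most powerful permutation test against $m_1$ [Lehmann and Stein (1949)], and is also used as an e-value [Koning (2023)].

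Given $T$, label the responses $v_1,\dots,v_n$, using the labels of each stratum for its own responses and breaking ties at random. Then $X_i=v_{\sigma(i)}$ for a permutation $\sigma$ that preserves the strata. Under every null distribution, $\sigma$ has the uniform distribution $P$. With $w_\theta(i,j)=\log f_{\theta,i}(v_j)$, its density under $\theta$ is
$$\ell_\theta(\sigma)=\frac{\exp\sum_iw_\theta(i,\sigma(i))}{E\exp\sum_iw_\theta(i,\sigma(i))}. \tag{15}$$
Moreover, $m_1/\bar m_1=\int\ell_\theta\,\pi(d\theta\mid T)$. It therefore suffices to study arbitrary mixtures of the densities (15).

**Theorem 2.** *Suppose that, for all $\theta$ and all $i,i',j,j'$ in a common stratum,*
$$|w_\theta(i,j)+w_\theta(i',j')-w_\theta(i,j')-w_\theta(i',j)|\le\varepsilon. \tag{16}$$
*Then for every prior and every $\gamma>0$,*
$$P(\mathrm{BF}>\gamma)\le\alpha_*(\gamma e^{-2\varepsilon}).$$

The new difficulty is that one response cannot be changed without moving another. The resulting error is controlled by disclosing the units in random order.

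**Proof.** Take the strata in a fixed order, and order the units within each stratum uniformly at random. Enlarge the sample space to include this ordering, which is independent of $\sigma$ under $P$ and every $Q_\theta$. Form partitions by alternately disclosing the identity $i$ of the next unit and its label $\sigma(i)$. Let $A=\{\mathrm{BF}>\gamma\}$.

Siblings that differ in the identity of the next unit have the same values of $p$, $q_\theta$ and $L_\theta$. For these pairs set $c_\theta=0$.

Now consider siblings $x$ and $y$ on which $\sigma(i)=j$ and $\sigma(i)=k$, respectively. Let $m\ge2$ be the number of children of their parent. Let $\omega\mapsto\omega'$ interchange the labels $j$ and $k$. This map is an involution that preserves $P$ and exchanges $x$ and $y$. On $y$, let $J=\sigma^{-1}(j)$, which is one of the $m-1$ undisclosed units of the stratum. For $\omega\in y$,
$$\frac{\ell_\theta(\omega')}{\ell_\theta(\omega)}=\exp\bigl[w_\theta(i,j)+w_\theta(J,k)-w_\theta(i,k)-w_\theta(J,j)\bigr].$$
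This ratio is at most $e^\varepsilon$, so $L_\theta(x)\le e^\varepsilon L_\theta(y)$. Define on $y$
$$\rho(\omega)=\frac{L_\theta(y)\,\ell_\theta(\omega')}{L_\theta(x)\,\ell_\theta(\omega)} .$$
Then $E_\theta(\rho\mid y)=1$, and
$$Q_\theta(\omega'\in A\mid x)=E_\theta(1_A\rho\mid y)=q_\theta(y)+\operatorname{Cov}_\theta(1_A,\rho\mid y).$$
By (13), condition (5) holds with $c_\theta(x,y)=|\operatorname{Cov}_\theta(1_A,\rho\mid y)|$.

The variable $\rho$ is a function of $J$ alone. By (16), applied to two possible values of $J$, it takes values in $[a,e^\varepsilon a]$, where $a$ is its minimum. Since its mean is one,
$$\operatorname{Var}_\theta(\rho\mid y)\le(e^\varepsilon a-1)(1-a)\le\sinh^2(\varepsilon/2).$$
Replace $1_A$ in the covariance by its conditional expectation given $J$. The Cauchy–Schwarz inequality then gives
$$c_\theta(x,y)^2\le\sinh^2(\varepsilon/2)\sum_{i'}V(i',j),$$
where $i'$ ranges over the undisclosed units of the stratum and
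$$V(i',j)=Q_\theta(\sigma(i')=j\mid y)\,\bigl[Q_\theta(A\mid y,\sigma(i')=j)-q_\theta(y)\bigr]^2 .$$

Fix $y$ and sum over its siblings $x$. This amounts to summing over the $m-1$ unused labels $j$ of the stratum, so
$$\sum_x\frac1m\,c_\theta(x,y)^2\le\sinh^2(\varepsilon/2)\,\Bigl\{\frac1{m-1}\sum_{i'}\sum_jV(i',j)\Bigr\}. \tag{17}$$
Consider the $Q_\theta$-martingale formed by the conditional probabilities of $A$ after successive labels have been disclosed. The next unit after $y$ is uniformly distributed over the $m-1$ values of $i'$. The expression in braces is therefore exactly the conditional variance, given $y$, of the next increment of this martingale.

Multiply (17) by $Q_\theta(y)$ and sum over all such cells $y$. Each increment is counted at most once, and hence
$$D_\theta^2\le\sinh^2(\varepsilon/2)\operatorname{Var}_\theta(1_A)\le\tfrac14\sinh^2(\varepsilon/2).$$
By Lemma 1 and the concavity of $I$, the hypothesis of Lemma 2 holds with $K=e^\varepsilon$ and $b=\phi(0)^{-1}\sinh(\varepsilon/2)/2$. Since $b\le2\sinh(\varepsilon/2)\le e^\varepsilon-1$, it follows that $K(1+b)\le e^{2\varepsilon}$. $\square$

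The theorem does not require $\varepsilon$ to be small. For each fixed $\varepsilon$, the bound is $O(1/(\gamma\sqrt{\log\gamma}))$ uniformly in $n$, which is the analogue of Talagrand's convolution inequality for permutations. The following corollary contains (2), together with a version that assumes nothing about the prior.

**Corollary 1.** *Put $\varepsilon'=\varepsilon$ in the setting of Theorem 1 and $\varepsilon'=2\varepsilon$ in that of Theorem 2. Let $\Theta_\varepsilon$ be a measurable set of parameters that satisfy (3) or (16), respectively.*

1. *For every prior,*
$$P\Bigl(\int_{\Theta_\varepsilon}\ell_\theta\,\pi(d\theta)>\gamma\Bigr)\le\alpha_*(\gamma e^{-\varepsilon'}).$$
*The integral is the Bayes factor multiplied by the posterior probability of $\Theta_\varepsilon$ under the alternative.*
2. *If $\pi(\Theta_\varepsilon)=1$, the observed Bayes factor is $B$, and $p=P(\mathrm{BF}\ge B)$, then*
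$$\log B\le\tfrac12\max(z_p,0)^2+\varepsilon'.$$

**Proof.** The integral is zero if $\pi(\Theta_\varepsilon)=0$. Otherwise it is at most the Bayes factor for the prior $\pi(\cdot\mid\Theta_\varepsilon)$, which proves the first statement. For the second, assume that $B>e^{\varepsilon'}$ and let $\gamma\uparrow B$ in $p\le P(\mathrm{BF}>\gamma)\le\alpha_*(\gamma e^{-\varepsilon'})$. $\square$

### 3.1. Large sample properties and existence of UMPBTs

Consider one stratum, with covariates $u_i$ in a compact metric space $\mathcal U$ and responses in a compact metric space $\mathcal V$. The $i$th response has density proportional to $\exp[\theta(u_i,v)]$ relative to an unknown baseline distribution. The null hypothesis is $\theta=0$, and the conditional likelihood ratio is (15) with $w_\theta(i,j)=\theta(u_i,v_j)$.

Assume that $\theta$ ranges over a set $\Theta$ of continuous functions that is compact in the supremum norm. A closed Hölder ball of any positive smoothness is allowed. Probabilities are conditional on the covariates and $T$, and priors may depend on these quantities and on $n$. The empirical distributions of the $u_i$ and the $v_j$ are assumed to converge weakly to distributions $G$ and $H$ with full support. Write
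$$\Delta\theta(u,u',v,v')=\theta(u,v)+\theta(u',v')-\theta(u,v')-\theta(u',v).$$

Call $h$ a *direction* if $\Delta h\not\equiv0$ and $\delta h\in\Theta$ for all small $\delta>0$, and assume that at least one direction exists. Let $\tilde h$ be the residual of $h$ after projection in $L^2(G\times H)$ onto functions of the form $a(u)+b(v)$. Let $\|h\|>0$ denote the $L^2$ norm of $\tilde h$. Define $\tilde h_n$ and $\|h\|_n$ in the same way from the empirical distributions.

**Definition.** A sequence of priors is an *asymptotic* $\mathrm{UMPBT}(\gamma)$ if, for every direction $h$, its power $Q_{h/\sqrt n}(\mathrm{BF}>\gamma)$ differs by $o(1)$ from the supremum of that probability over all priors on $\Theta$.

**Theorem 3.** *Let $\gamma>1$ and $z=\sqrt{2\log\gamma}$. With suprema taken over all priors on $\Theta$, the following statements hold.*

1. *$\sup_\pi P(\mathrm{BF}>\gamma)\to1-\Phi(z)$.*
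2. *For every direction $h$,*
$$\sup_\pi Q_{h/\sqrt n}(\mathrm{BF}>\gamma)\to\Phi(\|h\|-z).$$
*Both limits are attained by a point mass at*
$$\theta_n=\sqrt{\frac{2\log\gamma}{n}}\;\frac{h}{\|h\|_n}. \tag{18}$$
3. *An asymptotic $\mathrm{UMPBT}(\gamma)$ exists if and only if the functions $\Delta h$, as $h$ ranges over the directions, are positive multiples of one another. In that case it is given by (18).*

**Proof.** *Upper bound on the size.* Put $S_\theta=\sum_i\theta(u_i,v_{\sigma(i)})$. Its null variance is $n^2\|\theta\|_n^2/(n-1)=O(n)$ [Hoeffding (1951)]. Since $S_\theta/n$ is 1-Lipschitz in $\theta$ and $\Theta$ is compact,
$$\sup_{\theta\in\Theta}|S_\theta-ES_\theta|=o_P(n). \tag{19}$$

Divide the units into $\lfloor n/2\rfloor$ disjoint pairs, and condition on the unordered labels assigned to each pair. The orders within pairs are then independent and uniform. Thus the conditional expectation of $e^{S_\theta}$ is the exponential of the conditional mean of $S_\theta$, multiplied by one factor $\cosh(\Delta\theta/2)$ for each pair. Applying Jensen's inequality and averaging over all pairings gives
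$$\log Ee^{S_\theta}\ge ES_\theta+\lfloor n/2\rfloor\kappa_n(\theta), \tag{20}$$
where $\kappa_n(\theta)$ is the average of $\log\cosh[\Delta\theta(u_i,u_{i'},v_j,v_{j'})/2]$ over $i\ne i'$ and $j\ne j'$.

The functions $\kappa_n$ have a common Lipschitz constant and converge pointwise, hence uniformly on $\Theta$, to
$$\kappa(\theta)=\int\log\cosh(\Delta\theta/2)\,dG\,dG\,dH\,dH .$$
Fix $\varepsilon>0$. Because $G$ and $H$ have full support, $\kappa$ is bounded away from zero on the compact set $\Theta'=\{\theta\in\Theta:\sup|\Delta\theta|\ge\varepsilon\}$. By (19) and (20), $\ell_\theta\to0$ in probability uniformly over $\Theta'$. All remaining parameters satisfy (16). Corollary 1 therefore gives
$$\limsup_n\,\sup_\pi P(\mathrm{BF}>\gamma)\le\alpha_*\bigl((\gamma-\varepsilon)e^{-2\varepsilon}\bigr),$$
and the right-hand side tends to $1-\Phi(z)$ as $\varepsilon\to0$.

*The point prior.* Let $W_n(h)=n^{-1/2}\sum_i\tilde h_n(u_i,v_{\sigma(i)})$. By the combinatorial central limit theorem [Hoeffding (1951)], a permutation sum with uniformly bounded, doubly centered entries is asymptotically normal if its variance diverges. Thus $W_n(h)$ converges in distribution to $N(0,\|h\|^2)$. Applied to linear combinations, the same result shows that $(W_n(h),W_n(h'))$ has a normal limit with covariance $\int\tilde h\tilde h'\,dG\,dH$.

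When labels are disclosed one at a time, the interchange used in Theorem 2 shows that the martingale increments of $W_n(h)$ are bounded by $\sup|\Delta h|/\sqrt n$. Hence $Ee^{tW_n(h)}\le\exp(t^2\sup|\Delta h|^2/2)$, and the moment generating functions converge locally uniformly. In particular,
$$E|\ell_{h/\sqrt n}-\ell_n^*|\to0,\qquad\text{where }\ell_n^*=\exp\bigl[W_n(h)-\|h\|^2/2\bigr].$$

For the prior (18), $\log\mathrm{BF}=zW_n(h)/\|h\|_n-z^2/2+o(1)$. Its test therefore agrees with $\psi_n=1\{W_n(h)>z\|h\|\}$ with probability tending to one. By uniform integrability, both tests have limiting size $1-\Phi(z)$ and limiting power $\Phi(\|h\|-z)$. This proves statement 1.

*Power and existence.* Let $\chi_n$ be the indicator of $\{\mathrm{BF}>\gamma\}$ for any sequence of priors, and put $k=\exp(z\|h\|-\|h\|^2/2)$. Then
$$E[(\psi_n-\chi_n)\ell_n^*]=E\bigl[\,|\psi_n-\chi_n|\,|\ell_n^*-k|\,\bigr]+k\,E(\psi_n-\chi_n). \tag{21}$$
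By statement 1, the last term has a nonnegative lower limit. This proves statement 2.

If $\chi_n$ attains the limit in statement 2, the first term on the right of (21) tends to zero. Since $\ell_n^*$ has a continuous limiting distribution, it follows that $P(\chi_n\ne\psi_n)\to0$. If this holds for two directions $h$ and $h'$, then the events $\{W_n(h)>z\|h\|\}$ and $\{W_n(h')>z\|h'\|\}$ agree with probability tending to one. Their limiting normal variables must then have correlation one. Thus $\tilde h'$ is a positive multiple of $\tilde h$, everywhere by continuity and full support, and $\Delta h'$ is the same multiple of $\Delta h$.

Conversely, if all the $\Delta h$ are positive multiples of one another, then (18) gives the same Bayes factor for every direction. By statement 2, it is an asymptotic UMPBT. $\square$

The alternative (18) does not involve the unknown baseline distribution. For instance, if $\theta(u,v)=\eta\,u\,t(v)$ with $0\le\eta\le1$, where $u$ indicates treatment and $t$ is a continuous nonconstant score, it gives a single two-sample test that is an asymptotic UMPBT for every baseline with full support. Like the approximate UMPBTs in Section 5 of Johnson (2013a), it is data dependent, here only through the conditioning statistics. The nonexistence assertion does not follow from the nonexistence of classical uniformly most powerful tests alone. Without statement 1, a prior could conceivably gain power in every direction by having a larger size.

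## 4. Examples

### 4.1. Binomial tests and sharpness

Let $X_i=\pm1$ be fair coins under the null hypothesis. Take integers $k$ with the same parity as $n$ and $k/\sqrt n\to z>0$, and consider the simple alternative $EX_i=k/n$. Then (3) holds with
$$\varepsilon=\log\frac{n+k}{n-k}=\frac{2k}n+O(n^{-3/2}).$$
If $\sum X_i=k$ is observed, then $\log\mathrm{BF}=k^2/(2n)+O(1/n)$. The normal approximation to the symmetric binomial distribution, with continuity correction, gives $p=1-\Phi((k-1)/\sqrt n)+O(1/n)$. It follows that
$$\log\mathrm{BF}=z_p^2/2+\varepsilon/2+O(\varepsilon^2).$$
The leading term in Corollary 1 is thus exact, and for point null hypotheses the correction $\varepsilon$ cannot be reduced by more than a factor of two.

The leading term cannot be improved by requiring the prior to be symmetric. Divide $2n$ coins into pairs, and give both coins in a pair the mean $+\delta$ or $-\delta$, with independent, equally likely signs for different pairs. Then
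$$\mathrm{BF}=\prod_{j=1}^n(1+\delta^2X_{2j-1}X_{2j}).$$
With $\delta^2=k/n$, this is the Bayes factor above, applied to the fair coins $X_{2j-1}X_{2j}$. Smaller calibrations intended for two-sided tests, such as the last row of Table 1, can therefore be exceeded by symmetric priors in high dimension.

### 4.2. Tests of independence in contingency tables

Consider an $r\times k$ table of counts $N_{ab}$, with $r,k\ge2$, conditioned on its margins. For positive cell probabilities $\theta_{ab}$,
$$Q_\theta(N)\propto\prod_{a,b}\theta_{ab}^{N_{ab}}/N_{ab}!\,.$$
This is a special case of (15), and (16) says that every log odds ratio is at most $\varepsilon$. Let $\hat n_{ab}$ denote the expected counts under independence, and let $\nu$ be the smallest of them.

**Theorem 4.** *For every prior on the cell probabilities, every $\gamma>1$ and every $0<\delta\le1/6$,*
$$P(\mathrm{BF}>\gamma)\le\alpha_*\bigl((\gamma-\delta)e^{-20\delta}\bigr)+(2rk+2/\delta)\,e^{-\delta^2\nu/3}.$$
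*Consequently, $\limsup\,\sup_\pi P(\mathrm{BF}>\gamma)\le\alpha_*(\gamma)$ whenever $\nu/\log(rk)\to\infty$. For every $\gamma>1$, this conclusion fails along some sequence of tables for which $\nu/\log(rk)\to1/\log4$.*

**Proof.** Let $C$ be the event that $|N_{ab}-\hat n_{ab}|\le\delta\hat n_{ab}$ in every cell. Chernoff's bounds apply to hypergeometric variables [Hoeffding (1963)] and give $P(C^c)\le2rk\,e^{-\delta^2\nu/3}$.

Put $\varepsilon=10\delta$, and let $\Theta_\varepsilon$ be the set of all $\theta$ satisfying (16). For $\theta\notin\Theta_\varepsilon$, relabel the rows and columns so that $\theta_{11}\theta_{22}/(\theta_{12}\theta_{21})>e^{10\delta}$. Consider the move that adds one to cells $(1,1)$ and $(2,2)$ and subtracts one from cells $(1,2)$ and $(2,1)$. It preserves the margins and multiplies $Q_\theta(N)$ by
$$\frac{\theta_{11}\theta_{22}}{\theta_{12}\theta_{21}}\cdot\frac{N_{12}N_{21}}{(N_{11}+1)(N_{22}+1)} .$$
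Apply the move $\lfloor\delta\nu\rfloor$ times, starting from a table in $C$. Since $\hat n_{11}\hat n_{22}=\hat n_{12}\hat n_{21}$, each factor is at least
$$e^{10\delta}\Bigl(\frac{1-2\delta}{1+2\delta}\Bigr)^2\ge e^{\delta}.$$
The resulting map is injective, so $Q_\theta(C)\le e^{-\delta\lfloor\delta\nu\rfloor}\le2e^{-\delta^2\nu}$. By Markov's inequality,
$$P\Bigl(C\cap\Bigl\{\int_{\Theta_\varepsilon^c}\ell_\theta\,\pi(d\theta)>\delta\Bigr\}\Bigr)\le\frac2\delta\,e^{-\delta^2\nu}.$$
The stated bound now follows from Corollary 1. The limiting assertion follows by fixing $\delta$, passing to the limit, and then letting $\delta\to0$.

For the last assertion, take a $2\times k$ table with equal row totals and with all column totals equal to an even number $m$. Let $k=\lfloor\eta2^m\rfloor$, where $0<\eta<1/\gamma$, and let $m\to\infty$. Then $\nu=m/2\sim\log(2k)/\log4$.

Let $M$ count the columns whose units all lie in the first row. Under independence, $EM\to\eta$, and the events counted by $M$ are negatively correlated. Hence
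$$P(M\ge1)\ge\frac{(EM)^2}{EM^2}\ge\frac{EM}{1+EM}.$$
Choose one column uniformly at random and multiply its odds for the first row by a large constant. As this constant increases, the Bayes factor converges to $M/EM$. For large $m$, the constant can thus be chosen so that $\mathrm{BF}>\gamma$ whenever $M\ge1$. The lower limit of the size is then at least $\eta/(1+\eta)$. For $\eta$ near $1/\gamma$, this exceeds $1/(2\gamma)$, which is at least $\alpha_*(\gamma)$. $\square$

For balanced margins, the calibration therefore holds for all priors when the number of cells is $o(n/\log n)$, and this order cannot be increased.

## 5. Discussion

Calibration (1) was originally derived from a particular alternative hypothesis in a one-parameter model. Theorems 1 and 2 show that, apart from a term reflecting the influence of single observations, no choice of model or prior gives more evidence for the same $p$-value. When that term is negligible, a Bayes factor whose $p$-value is 0.05 is at most about 3.87, and equal prior odds leave the null hypothesis with posterior probability above 0.2. Conversely, a Bayes factor that exceeds $\exp(z_\alpha^2/2+2\varepsilon)$ gives a valid test at any level $\alpha\le1/2$, without computation of its null distribution.

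Some limits on these conclusions should be noted. The $p$-value must be computed from the Bayes factor or from a statistic that orders the sample space in the same way. The sample size must be fixed, since optional stopping can bring the size close to $1/\gamma$. For composite hypotheses, the bounds apply to the first factor in (14), and any evidence that the priors extract from the pooled sample must be considered separately. When $\varepsilon$ is large, the constants are not the best available; for fair coins, the constant of Shaposhnikov (2026) then grows more slowly.

Lemma 1 itself uses neither independence nor exchangeability. It may therefore apply to other composite hypotheses, such as conditional independence given a continuous covariate, if a substitute can be found for the interchange of two responses.
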